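\documentclass[12pt,draftcls,journal,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\gf}{{\mathrm{GF}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\Sp}{{\mathrm{Sp}}}
\newcommand{\wt}{{\mathrm{wt}}}
\newcommand{\Tr}{{\mathrm{Tr}}}

\begin{document}

\title{A BCH bound for several windows, the duals of BCH codes, and affine-invariant codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write the nonzeros of a cyclic code of length $n\mid q^m-1$ as strings of $m$ digits in base $q$. By the BCH bound, a codeword of small weight forces every pattern to occur on a single window of consecutive digits. In this paper, the bound is extended to many windows at once: on randomly placed windows, the number of patterns that occur is nearly maximal on a logarithmic scale. The main error term is optimal up to a constant factor. Several distance bounds follow. A cyclic code has linear minimum distance if each of its nonzeros omits some short block on a stretch of $\epsilon m$ digits. A code whose nonzeros come from $h$ arbitrary intervals of length at most $nq^{-\epsilon m}$ has distance at least $n/(hm)^{O(1)}$. For one interval we obtain the best possible order: the dual of every BCH code with designed distance at most $nq^{-\epsilon m}$, whatever its offset, has distance at least a constant times $n/m$. Finally, every affine-invariant code of length $p^m$ and dimension at most $m^{\kappa}$ has relative distance at least $p^{-O(\kappa\log 2\kappa)}$. Reed--Muller codes show that this is optimal up to the logarithmic factor in the exponent.
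\end{abstract}

\section{Introduction}\label{sec-intro}

Let $q$ be a prime power and write $\gf(q)$ for the field of order $q$. A linear code of length $n$ is a subspace $\C$ of $\gf(q)^n$. Its minimum distance $d(\C)$ is the least weight of a nonzero word, and its dual $\C^\perp$ is its orthogonal complement for the standard inner product. Identify a word with the polynomial $c(x)=\sum_i c_ix^i$. The code is {\it cyclic} when it is an ideal of $\gf(q)[x]/(x^n-1)$.

Assume that $n\mid q^m-1$ and fix a primitive $n$-th root of unity $\beta\in\gf(q^m)$. A cyclic code is determined by its {\it defining set}
$$T=\{j\in\Z_n: c(\beta^j)=0\text{ for all }c\in\C\},$$
which is a union of cyclotomic cosets $C_j=\{j,jq,jq^2,\dots\}$. We call the elements of $\Z_n\setminus T$ the {\it nonzeros} of $\C$. The nonzeros of $\C^\perp$ form the set $-T$. The {\it BCH code} $\C_{(q,n,\delta,b)}$ with designed distance $\delta\ge2$ and offset $b$ has defining set $C_b\cup C_{b+1}\cup\dots\cup C_{b+\delta-2}$. It is {\it narrow-sense} when $b=1$.

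These codes go back to Hocquenghem \cite{H59} and to Bose and Ray-Chaudhuri \cite{BR60}. Their distance is at least $\delta$, because $\delta-1$ consecutive zeros give a Vandermonde matrix. Hartmann and Tzeng \cite{HT72}, Roos \cite{R83}, and van Lint and Wilson \cite{LW86} extended the argument to other patterns of zeros. For a box of zeros, the Hartmann--Tzeng bound gives roughly the sum of the side lengths and not their product. A bound of product type was recently obtained by Song \cite{S26} for particular rectangles of zeros at the lengths $2^m\pm1$.

The duals of BCH codes show the limits of the classical bounds. For primitive narrow-sense codes with $\delta$ below a small multiple of $\sqrt n$, the Carlitz--Uchiyama bound \cite{CU57} gives linear dual distance. It is void for much larger $\delta$, and it does not apply directly when the offset is large. Gong, Ding and Li \cite{GDL22} asked when the dual of a BCH code is again a BCH code. Wang, Wang, Li and Wu \cite{WWLW22} showed, for the lengths $\frac{q^m-1}{q\pm1}$, that this happens only for extreme designed distances, and they gave lower bounds on the dual distance at length $\frac{q^m-1}{q+1}$. Beyond the square-root range, their bounds, Sidel'nikov's bound (see \cite{GDL22}), and those of \cite{AL96,WXZ23,WLWZL25} have order $n/\delta$ for fixed $q$. For a general offset, counting nonzeros gives only $n/(m\delta)$.

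A second classical family consists of the {\it affine-invariant codes}, described by Kasami, Lin and Peterson \cite{KLP67}. It contains the extended primitive narrow-sense BCH codes, their duals, and the Reed--Muller codes. Those of length $p^m$ and dimension $O(m)$ have been studied in connection with local testing \cite{GKS09,KL11,BRS12}. In dimension $m^\kappa$, transitivity gives relative distance at least $m^{-\kappa}$. We know of no published bound that is independent of $m$.

Our aim is a general distance bound that uses many parts of the digit expansion of the nonzeros simultaneously. This is Theorem \ref{thm-main}. For a word of relative weight $q^{-s}$ and $k$ random windows of $t$ digits, it shows that the nonzeros display at least
$$q^{\,kt-O(k^2t^2/s+k\log s)}$$
patterns on average in the exponent, whenever $kt\le s/2$. For fixed $q$ and $\epsilon>0$ we deduce the following.
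\begin{itemize}
\item If every nonzero omits some block of $\ell$ digits on a stretch of $\epsilon m$ digits, then the distance is linear in $n$ (Theorem \ref{thm-block}).
\item If the nonzeros lie in the cosets of $h$ intervals of length at most $nq^{-\epsilon m}$, then the distance is at least $n/(hm)^{O(1)}$ (Theorem \ref{thm-intervals}).
\item For every offset $b$ and every $\delta\le nq^{-\epsilon m}$, the dual of $\C_{(q,n,\delta,b)}$ has distance $\Omega(n/m)$, and this order is attained (Theorem \ref{thm-bch} and Example \ref{ex-bch}).
\item An affine-invariant code of length $p^m$ and dimension at most $m^\kappa$ has relative distance bounded below in terms of $p$ and $\kappa$ alone (Theorem \ref{thm-affine}).
\end{itemize}

The proofs use only linear algebra. As in \cite{LW86}, we study the rank of a set of monomials on the support of a codeword. The windows are removed from this set one at a time, and the loss of rank is controlled by Petridis's proof of Pl\"unnecke's inequality \cite{P12}. Linear versions of his argument are due to Lecouvey \cite{L14} and to Beck and Lecouvey \cite{BL15}.

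Section \ref{sec-prelim} fixes notation and collects the tools. Section \ref{sec-main} proves the bound for several windows. Section \ref{sec-cyclic} applies it to cyclic codes and the duals of BCH codes, and Section \ref{sec-affine} to affine-invariant codes. Section \ref{sec-end} summarizes the results and what remains open.

\section{Preliminaries}\label{sec-prelim}

The following notation is used throughout.
\begin{itemize}
\item $K=\gf(q^m)$, $N=q^m-1$, and $\F$ is a field containing $K$.
\item A function $F:K^*\to\F$ is written uniquely as $F(x)=\sum_{a\in\Z_N}\hat F(a)x^a$. Its {\it spectrum} is $\Sp(F)=\{a:\hat F(a)\ne0\}$, and $\wt(F)$ is the size of its support.
\item For $A,B\subseteq\Z_N$, $A+B$ is the sumset and $A^{+\lambda}=A+\dots+A$ with $\lambda$ summands. For an integer $u$, $uA=\{ua:a\in A\}$.
\item For $S\subseteq K^*$, $V_S(A)\subseteq\F^S$ is the span of the functions $x^a$ with $a\in A$, and $r_S(A)=\dim V_S(A)$. For a subspace $X\subseteq\F^S$, put $X[A]=\sum_{a\in A}x^aX$.
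\item The {\it digits} $a_0,\dots,a_{m-1}$ of $a\in\Z_N$ are the base-$q$ digits of its representative in $[0,N-1]$. Multiplication by $q$ rotates them.
\item An {\it arc} is a set of positions in $\{0,\dots,m-1\}$ that are consecutive modulo $m$. For a given $t$, a {\it window} is a set of positions of the form $\{it,\dots,it+t-1\}\subseteq\{0,\dots,m-1\}$. A {\it run} of $J$ windows is a union of $J$ consecutive windows.
\item For a set $R$ of positions, $\pi_R(a)=(a_i)_{i\in R}$, and $E(R)\subseteq\Z_N$ is the set of residues of the integers $\sum_{i\notin R}a_iq^i$ with $0\le a_i\le q-1$.
\item The {\it deficiency} of a nonempty set $\Lambda\subseteq\Z_N$ on $R$ is $\Delta_R(\Lambda)=|R|-\log_q|\pi_R(\Lambda)|$.
\end{itemize}

Let $n\mid N$, and choose a generator $\alpha$ of $K^*$ with $\beta=\alpha^{N/n}$. To a word $c$ of length $n$ we attach the function $F(\alpha^i)=c_{-i\bmod n}$. Fourier inversion gives
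\begin{equation}\label{eq-ms}
F(x)=\frac1n\sum_{j\in\Z_n}c(\beta^j)\,x^{jN/n},\qquad \frac{\wt(F)}{N}=\frac{\wt(c)}{n}.
\end{equation}
If $c$ lies in a cyclic code, then $\Sp(F)$ consists of residues $jN/n$ with $j$ a nonzero of the code. The digits of $jN/n$ form one period of the base-$q$ expansion of $j/n$. We call them the digits of the nonzero $j$.

The first two lemmas are standard. The orthogonality argument is that of \cite{LW86}, and the case $A=\{0\}$ of Lemma \ref{lem-dual} is the Donoho--Stark inequality \cite{DS89}.

\begin{lemma}\label{lem-rank}
Let $S\subseteq K^*$ and $A,B\subseteq\Z_N$. Then the following hold.
\begin{enumerate}
\item[{\rm(1)}] $r_S(A+B)\le|B|\,r_S(A)$.
\item[{\rm(2)}] If $A$ contains $\{b+jq^i:0\le j<|S|\}$ for some $b$ and $i$, then $r_S(A)=|S|$.
\item[{\rm(3)}] $r_S(A)\ge|A||S|/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $V_S(A+B)$ is a sum of $|B|$ spaces $x^bV_S(A)$. Part (2) is a Vandermonde determinant, since $x\mapsto x^{q^i}$ is injective. By averaging, some interval of $|S|$ consecutive residues contains at least $|A||S|/N$ elements of $A$. Their monomials are independent on $S$ by (2), which proves (3).
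\end{proof}

\begin{lemma}\label{lem-dual}
Let $F\ne0$ have support $S$. For every $A\subseteq\Z_N$,
$$r_S(A)\le\frac{|S|\cdot|\Sp(F)+A|}{N}.$$
In particular, $\wt(F)\ge N/|\Sp(F)|$.
\end{lemma}

\begin{proof}
The bilinear form $\langle f,g\rangle=\sum_{x\in S}F(x)f(x)g(x)$ on $\F^S$ is nondegenerate, and $\langle x^a,x^{-e}\rangle=-\hat F(e-a)$. Let $D$ be the complement of $\Sp(F)+A$. Then $V_S(A)$ is orthogonal to $V_S(-D)$. By Lemma \ref{lem-rank}(3),
$$r_S(A)\le|S|-r_S(-D)\le|S|\,(1-|D|/N).$$
This is the first assertion. The second is the case $A=\{0\}$.
\end{proof}

Next is a form of Petridis's lemma \cite{P12,L14,BL15} in which the subspace is large. We include the proof.

\begin{lemma}\label{lem-petridis}
Let $S\subseteq K^*$, let $V\subseteq\F^S$ be a subspace, and let $P\subseteq\Z_N$ and $\mu>0$. There is a subspace $X\subseteq V$ such that
\begin{enumerate}
\item[{\rm(1)}] $\dim V-\dim X\le\dim V[P]/\mu$;
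\item[{\rm(2)}] $\dim X[A+P]\le\mu\dim X[A]$ for every $A\subseteq\Z_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $X\subseteq V$ minimizing $\dim X[P]-\mu\dim X$. Comparison with $V$ gives (1).

We prove (2) by induction on $|A|$, the empty set being trivial. Write $A=A'\cup\{a\}$ and put $X'=\{f\in X:x^af\in X[A']\}$. Multiplication by $x^a$ is invertible, so
$$\dim X[A]=\dim X[A']+\dim X-\dim X'.$$
The space $x^aX'[P]$ lies in both $X[A'+P]$ and $x^aX[P]$. Hence
$$\dim X[A+P]\le\dim X[A'+P]+\dim X[P]-\dim X'[P].$$
By minimality, $\dim X[P]-\dim X'[P]\le\mu(\dim X-\dim X')$. The induction hypothesis now gives (2).
\end{proof}

We also need three facts about digits.

\begin{lemma}\label{lem-digits}
The following hold.
\begin{enumerate}
\item[{\rm(1)}] If $G$ is an arc of length $g$, then $E(G)=q^i\{0,1,\dots,q^{m-g}-1\}$ for some $i$. Conversely, every such set is $E(G)$ for an arc of length $g$.
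\item[{\rm(2)}] If $R$ is a union of at most $k$ windows, then $|E(R)^{+\lambda}|\le\lambda^{k+1}q^{m-|R|}$.
\item[{\rm(3)}] If $B$ is a window and $b\in\Z_N$, then $|\pi_B(b+E(B))|\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), rotate $G$ to the $g$ highest positions.

For (2), the complement of $R$ consists of at most $k+1$ intervals, say with lowest positions $c_i$ and lengths $l_i$. Every element of $E(R)^{+\lambda}$ has the form $\sum_ie_iq^{c_i}$ with $0\le e_i<\lambda q^{l_i}$.

For (3), rotate $B$ to the $t$ highest positions. Then $b+E(B)$ becomes an interval of $q^{m-t}$ residues. The fibers of $\pi_B$ become intervals of at least $q^{m-t}-1$ residues, so at most two of them are met.
\end{proof}

\section{A BCH bound for several windows}\label{sec-main}

In our notation, the BCH bound says that if $0<\wt(F)<q^{m-t}$, then $\Delta_B(\Sp(F))=0$ for every window $B$ of length $t$. In this section we bound the deficiency on a union of windows. The key lemma shows that one more window can be deleted from the exponents at a small cost in rank, if we may choose it from a run.

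\begin{lemma}\label{lem-step}
Let $t,J,\lambda\ge1$ be integers, and let $S\subseteq K^*$ be nonempty with $|S|\le q^{m-Jt}$. Let $R$ be a union of windows of length $t$, possibly empty, and let $B_1,\dots,B_J$ be consecutive windows. Put
$$r=r_S\big(E(R)^{+\lambda}\big),\qquad r_i=r_S\big(E(R\cup B_i)^{+(\lambda+1)}\big).$$
Then
$$\frac1J\sum_{i=1}^J\log_q\frac r{r_i}\le\frac{|R|}{J}+\log_q(8\lambda J).$$
\end{lemma}

\begin{proof}
Choose $S_0\subseteq S$ with $|S_0|=r$ and $V_{S_0}(E(R)^{+\lambda})=\F^{S_0}$. For $0\le i\le J$ define
$$\Theta_i=E(R\cup B_{i+1}\cup\dots\cup B_J),\qquad
\rho_i=\min\Big\{r_U(\Theta_i):U\subseteq S_0,\ |U|\ge\frac{(i+1)r}{J+1}\Big\}.$$
The sets $\Theta_i$ increase and contain $0$, so $1\le\rho_0\le\rho_1\le\dots\le\rho_J\le r$.

Put $W=B_1\cup\dots\cup B_J$. Lemmas \ref{lem-digits}(1) and \ref{lem-rank}(2) give $r_U(E(W))=|U|$ for every $U\subseteq S_0$. Moreover, $E(W)$ is a union of at most $q^{|R|}$ translates of $\Theta_0=E(R\cup W)$. Hence $r_U(\Theta_0)\ge|U|q^{-|R|}$, and so
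\begin{equation}\label{eq-total}
\frac{\rho_J}{\rho_0}\le(J+1)q^{|R|}.
\end{equation}

We claim that, for $1\le i\le J$,
\begin{equation}\label{eq-claim}
\frac r{r_i}\le2\lambda(J+1)\frac{\rho_i}{\rho_{i-1}}.
\end{equation}
There are two cases.

\noindent{\bf Case 1:} $B_i\subseteq R$. Then $r_i\ge r$, and \eqref{eq-claim} is clear.

\noindent{\bf Case 2:} $B_i\cap R=\emptyset$. Put $Q=q^t$, $g=q^{\min B_i}$, $E'=E(R\cup B_i)$, and
$$P=\{0,g,\dots,(Q-1)g\},\qquad\Omega=\{0,Qg,\dots,(\lambda-1)Qg\},\qquad A=(E')^{+\lambda}+\Omega.$$
Then $\Theta_i=\Theta_{i-1}+P$, $\Theta_{i-1}\subseteq E'$, and $E(R)=E'+P$. Since $P^{+\lambda}\subseteq\Omega+P$, we have $E(R)^{+\lambda}\subseteq A+P$.

Let $U\subseteq S_0$ attain the minimum $\rho_i$, and put $V=V_U(\Theta_{i-1})$. Thus $\dim V[P]=\rho_i$. Apply Lemma \ref{lem-petridis} with $\mu=2\rho_i/\rho_{i-1}$ to obtain $X\subseteq V$. Let $U'\subseteq U$ be the set of points at which some element of $X$ is nonzero.

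Restriction to $U\setminus U'$ annihilates $X$, so
$$r_{U\setminus U'}(\Theta_{i-1})\le\dim V-\dim X\le\rho_{i-1}/2<\rho_{i-1}.$$
By the definition of $\rho_{i-1}$, this forces $|U\setminus U'|<ir/(J+1)$. Therefore $|U'|>r/(J+1)$.

Since $U\subseteq S_0$, we have $V_U(A+P)=\F^U$. Hence $X[A+P]$ is the space of all functions supported on $U'$, and it has dimension $|U'|$. On the other hand,
$$X[A]\subseteq V_U(\Theta_{i-1}+A)\subseteq V_U\big((E')^{+(\lambda+1)}+\Omega\big),$$
so $\dim X[A]\le\lambda r_i$ by Lemma \ref{lem-rank}(1). Lemma \ref{lem-petridis}(2) now gives
$$\frac r{J+1}<|U'|\le\mu\lambda r_i,$$
which implies \eqref{eq-claim}.

Multiply the inequalities \eqref{eq-claim} and use \eqref{eq-total}. The geometric mean of the numbers $r/r_i$ is at most
$$2\lambda(J+1)\cdot(J+1)^{1/J}q^{|R|/J}\le8\lambda J\,q^{|R|/J}.$$
Taking logarithms completes the proof.
\end{proof}

\begin{theorem}\label{thm-main}
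Let $k,t,J\ge1$ be integers. Let $W_1,\dots,W_k$ be runs of $J$ windows of length $t$, not necessarily distinct. Choose one window from each run, uniformly and independently, and let $R$ be the union of the chosen windows. If $F:K^*\to\F$ satisfies $0<\wt(F)\le q^{m-Jt}$, then
\begin{equation}\label{eq-main}
\E\,\Delta_R(\Sp(F))\le\frac{k(k-1)t}{2J}+2k\log_q(12kJ).
\end{equation}
Consequently, let $\C\ne0$ be a cyclic code of length $n\mid N$, and let $\Lambda$ be the set of residues $jN/n$ with $j$ a nonzero of $\C$. If $\E\,\Delta_R(\Lambda)$ exceeds the right side of \eqref{eq-main}, then $d(\C)>nq^{-Jt}$.
\end{theorem}

\begin{proof}
Let $S$ be the support of $F$, and let $R_j$ be the union of the first $j$ chosen windows. Put $r^{(j)}=r_S(E(R_j)^{+(j+1)})$, so that $r^{(0)}=|S|$. Condition on $R_{j-1}$ and apply Lemma \ref{lem-step} with $\lambda=j$. This gives
$$\E\log_q\frac{r^{(j-1)}}{r^{(j)}}\le\frac{(j-1)t}{J}+\log_q(8kJ).$$
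Summing over $1\le j\le k$, we obtain
\begin{equation}\label{eq-sum}
\E\log_q\frac{|S|}{r^{(k)}}\le\frac{k(k-1)t}{2J}+k\log_q(8kJ).
\end{equation}

The spectrum of $F$ is covered by $|\pi_R(\Sp(F))|$ translates of $E(R)$. By Lemmas \ref{lem-dual} and \ref{lem-digits}(2), and since $q^m\le2N$,
$$\frac{r^{(k)}}{|S|}\le\frac{|\pi_R(\Sp(F))|\cdot|E(R)^{+(k+2)}|}{N}\le2(k+2)^{k+1}q^{-\Delta_R(\Sp(F))}.$$
Now $2(k+2)^{k+1}\le6k(3k)^k\le(18k)^k$ and $8kJ\cdot18k\le(12kJ)^2$. Together with \eqref{eq-sum}, this proves \eqref{eq-main}.

For the last assertion, apply \eqref{eq-main} to the function \eqref{eq-ms} of a word of weight at most $nq^{-Jt}$. Its spectrum is contained in $\Lambda$, so its deficiency is at least that of $\Lambda$.
\end{proof}

The next example shows that the first term of \eqref{eq-main} is optimal up to a constant factor. It also shows that the windows cannot be prescribed in advance.

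\begin{example}
Let $q=2$, $2\le k\le J$, $s=Jt$ and $m=ks$. Let $W_1,\dots,W_k$ be the consecutive blocks of $s$ positions, and let $\Tr$ be the trace from $K$ to $\gf(2^s)$. The function
$$F(x)=1+\Tr(x)^{2^s-1}=1+\prod_{i=0}^{s-1}\sum_{j=0}^{k-1}x^{2^{i+js}}$$
has weight $2^{m-s}-1$. Every element of its spectrum has at most one digit $1$ in each class of positions modulo $s$.

Suppose that $\nu\ge1$ of the chosen windows occupy the same place in their runs. They carry at most $(\nu+1)^t$ patterns, and $\nu-\log_2(\nu+1)\ge\frac25(\nu-1)$. The sum of $\nu-1$ over the occupied places has expectation
$$k-J+J(1-1/J)^k\ge\frac{k(k-1)}{3J}.$$
Hence $\E\,\Delta_R(\Sp(F))\ge\frac{2k(k-1)t}{15J}$.
\end{example}

\section{Cyclic codes and the duals of BCH codes}\label{sec-cyclic}

In this section $n\mid N$, and all codes are nonzero cyclic codes of length $n$ over $\gf(q)$. We first treat spectra in which every element is constrained on some long arc. Since the arc may depend on the element, no single window need have positive deficiency.

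\begin{proposition}\label{prop-arc}
Let $k\ge3$ be an integer, and let $0<\theta\le1$ and $H\ge1$. Put
$$J=\Big\lceil\frac{k^2}{\theta}\Big\rceil,\qquad t=\Big\lceil\frac2\theta\big(\log_q(kH)+2k\log_q(12kJ)\big)\Big\rceil.$$
For each window $B$ of length $t$, let $\Sigma_B$ be a set of at most $Hq^{(1-\theta)t}$ digit patterns. Let $F\ne0$. Suppose that every $a\in\Sp(F)$ has an arc $G$ of length $\lceil2m/k\rceil$ such that $\pi_B(a)\in\Sigma_B$ for all windows $B\subseteq G$. Then
$$\wt(F)>q^{m-2kJt}\ge c\,H^{-4kJ/\theta}q^m,$$
where $c>0$ depends only on $q$, $k$ and $\theta$.
\end{proposition}

\begin{proof}
The second inequality follows from the definition of $t$. If $(J+1)t>m/k$, then $2kJt>m$ and the first is trivial. So assume that $(J+1)t\le m/k$.

For $0\le i<k$, take the run of $J$ windows beginning at position $t\lfloor im/(kt)\rfloor$. These $k$ runs are disjoint and lie in $\{0,\dots,m-1\}$. Cyclically consecutive starting points are less than $m/k+t$ apart. Hence every arc of length at least $2m/k\ge m/k+t+Jt$ contains one of the runs.

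Let $R$ consist of one window from each run. Every $a\in\Sp(F)$ satisfies $\pi_B(a)\in\Sigma_B$ for at least one chosen window $B$. Therefore
$$|\pi_R(\Sp(F))|\le kHq^{(1-\theta)t}q^{(k-1)t},$$
and so $\Delta_R(\Sp(F))\ge\theta t-\log_q(kH)$. If $\wt(F)\le q^{m-Jt}$, then Theorem \ref{thm-main} gives
$$\theta t-\log_q(kH)<\frac{\theta t}2+2k\log_q(12kJ),$$
contrary to the choice of $t$. Thus $\wt(F)>q^{m-Jt}\ge q^{m-2kJt}$.
\end{proof}

We say that $a$ {\it omits a block of length $\ell$ on an arc} if some string of $\ell$ digits does not appear among the consecutive digits of $a$ along that arc. The string may depend on $a$.

\begin{theorem}\label{thm-block}
For $0<\epsilon\le1$ and $\ell\ge1$, there is a constant $c=c(q,\epsilon,\ell)>0$ with the following property. If $F\ne0$ and every element of $\Sp(F)$ omits a block of length $\ell$ on some arc of length at least $\epsilon m$, then $\wt(F)\ge cN$. In particular, if every nonzero of a cyclic code $\C$ has this property, then $d(\C)\ge cn$.
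\end{theorem}

\begin{proof}
Put $k=\lceil2/\epsilon\rceil+1$ and $H=q^{2\ell}$, and define $\theta\in(0,1]$ by $q^{(1-\theta)\ell}=q^\ell-1$. Let $\Sigma_B$ be the set of patterns on $B$ that omit some block of length $\ell$. Choosing the block and cutting $B$ into pieces of length $\ell$, we find
$$|\Sigma_B|\le q^\ell\cdot(q^\ell-1)^{\lfloor t/\ell\rfloor}q^\ell\le Hq^{(1-\theta)t}.$$
An arc of length at least $\epsilon m$ contains one of length $\lceil2m/k\rceil$, so Proposition \ref{prop-arc} applies. The statement about codes follows from \eqref{eq-ms}.
\end{proof}

\begin{remark}
When $\epsilon=1$ and the omitted block is the same for all nonzeros, the conclusion follows from the BCH bound. In general the nonzeros may together show every pattern on every short window, and each of them is unrestricted on most of its digits.

The length $\epsilon m$ cannot be replaced by $o(m)$. A product of $\nu$ independent binary linear forms has weight $2^{m-\nu}$, while each of its exponents has at most $\nu$ ones and hence an arc of at least $m/\nu-1$ zeros.
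\end{remark}

By an {\it interval} in $\Z_n$ we mean a set of consecutive residues. Lemma \ref{lem-dual} shows that a code with $h$ cosets of nonzeros has distance at least $n/(hm)$. The next theorem says that, at the price of a fixed power, each coset may be replaced by the cosets of a long interval.

\begin{theorem}\label{thm-intervals}
Let $0<\epsilon\le1$ and $k=\lceil4/\epsilon\rceil$. Suppose that every nonzero of a cyclic code $\C$ lies in a cyclotomic coset meeting one of $h$ intervals, each with at most $nq^{-\epsilon m}$ elements. Then
$$d(\C)\ge\frac{c\,n}{(hm)^{4k^3}},$$
where $c>0$ depends only on $q$ and $\epsilon$.
\end{theorem}

\begin{proof}
If $\epsilon m<2$, then $n<q^{2/\epsilon}$ and there is nothing to prove. Otherwise $g=\lceil2m/k\rceil\le\epsilon m$. After multiplication by $N/n$, the $l$-th interval lies in a set $b_l+\{0,\dots,q^{m-g}-1\}$. By Lemma \ref{lem-digits}(1), the function $F$ of a nonzero codeword satisfies
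$$\Sp(F)\subseteq\bigcup_{l=1}^h\bigcup_{i=0}^{m-1}\big(q^ib_l+E(G_i)\big),$$
where each $G_i$ is an arc of length $g$.

Put $\Sigma_B=\bigcup_{l,i}\pi_B(q^ib_l+E(B))$. Then $|\Sigma_B|\le2hm$ by Lemma \ref{lem-digits}(3). Since $E(G_i)\subseteq E(B)$ whenever $B\subseteq G_i$, Proposition \ref{prop-arc} applies with $\theta=1$, $H=2hm$ and $J=k^2$.
\end{proof}

The dual of a BCH code is the case $h=1$. Here the exponent of $m$ can be reduced to $1$, which is best possible.

\begin{theorem}\label{thm-bch}
For $0<\epsilon\le1$ there is a constant $c=c(q,\epsilon)>0$ such that
$$d\big(\C_{(q,n,\delta,b)}^\perp\big)\ge\frac{c\,n}{m}$$
for every $n\mid q^m-1$, every offset $b$, and every $\delta$ with $2\le\delta\le nq^{-\epsilon m}$.
\end{theorem}

\begin{proof}
We may assume that $\epsilon m\ge8$, since otherwise $n$ is bounded. Let $F$ be the function of a nonzero dual codeword. Put $b'=-(b+\delta-2)N/n$ and $D=(\delta-2)N/n$, so that $D<q^{(1-\epsilon)m}$. Then
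\begin{equation}\label{eq-bchspec}
\Sp(F)\subseteq\{q^i(b'+j):0\le i<m,\ 0\le j\le D\}.
\end{equation}

By Dirichlet's approximation theorem, there are integers $u$ and $b_0$ with
$$1\le u\le q^{\epsilon m/2},\qquad ub'\equiv b_0\pmod N,\qquad|b_0|<q^{(1-\epsilon/2)m}.$$
Put $g=\lfloor\epsilon m/2\rfloor-1\ge\epsilon m/4$. For $0\le j\le D$ we have $|b_0+uj|<2q^{(1-\epsilon/2)m}\le q^{m-g}$. So the $g$ highest digits of $u(b'+j)$ are all $0$ or all $q-1$. Thus every element of $u\,\Sp(F)$ omits a block of length $1$ on an arc of length $g$.

For $z\in K^*$ define
$$F_z(y)=F(zy^u)=\sum_a\hat F(a)z^ay^{ua}.$$
Its spectrum lies in $u\,\Sp(F)$. By Theorem \ref{thm-block}, either $F_z=0$ or $\wt(F_z)\ge c_0N$, where $c_0=c(q,\epsilon/4,1)$.

Fix $w\in u\,\Sp(F)$. The coefficient of $y^w$ in $F_z$ is
$$\Phi(z)=\sum_{a:\ ua=w}\hat F(a)z^a.$$
Since $uD<N$, for each $i$ at most one $j$ in \eqref{eq-bchspec} satisfies $uq^i(b'+j)\equiv w\pmod N$. Hence $1\le|\Sp(\Phi)|\le m$. By Lemma \ref{lem-dual}, $\Phi(z)\ne0$ for at least $N/m$ values of $z$, and $F_z\ne0$ for all of them. For each $y$, the map $z\mapsto zy^u$ permutes $K^*$. Therefore
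$$N\,\wt(F)=\sum_{z\in K^*}\wt(F_z)\ge\frac Nm\cdot c_0N,$$
and \eqref{eq-ms} completes the proof.
\end{proof}

\begin{example}\label{ex-bch}
Let $q=2$, $e=3^j$, $m=2\cdot3^{j-1}$, $n=2^m-1$ and $b=n/e$. Since $2$ is a primitive root modulo $e$, we have $C_b=-C_b=\{vb:3\nmid v\}$. Consider the word
$$c(x)=(1+x^{e/3})\sum_{l=0}^{n/e-1}x^{el}.$$
If $c(\beta^a)\ne0$, then $a=vb$ by the second factor, and $3\nmid v$ by the first. So $c\in\C_{(2,n,\delta,b)}^\perp$ for every $\delta\ge2$. Its weight is $2n/e=4n/(3m)$. Thus the order $n/m$ in Theorem \ref{thm-bch} cannot be improved.
\end{example}

\begin{remark}
In the proof of Theorem \ref{thm-bch} we also have $|\Sp(\Phi)|\le\gcd(u,N)$. So the factor $m$ is lost only when $\gcd(u,N)$ is large, as it is in Example \ref{ex-bch}.

If $n\ge q^{m/2}$, the hypothesis holds whenever $\delta\le n^{1-2\epsilon}$. This covers the lengths $q^r\pm1$ and the lengths $\frac{q^m-1}{q\pm1}$ of \cite{WWLW22}. For $\delta\approx n^{3/4}$, for instance, the bounds recalled in Section \ref{sec-intro} have order $n^{1/4}$. Theorem \ref{thm-bch} gives $n/\log n$ for every offset.
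\end{remark}

\section{Affine-invariant codes}\label{sec-affine}

In this section we take $q=p$ prime, so that $K=\gf(p^m)$. A code $\C$ is a linear space of functions from $K$ to a finite field of characteristic $p$, and $\F$ contains both that field and $K$. The code is {\it affine-invariant} if $F\in\C$ implies $F(ux+v)\in\C$ for all $u\in K^*$ and $v\in K$. Let $\mathcal D$ be the set of integers $a\in[0,N]$ such that $x^a$ lies in the $\F$-span of $\C$. Then $|\mathcal D|\le\dim\C$. The following lemma is part of the description in \cite{KLP67}.

\begin{lemma}\label{lem-klp}
Let $\C$ be affine-invariant. Decreasing digits of an element of $\mathcal D$ gives an element of $\mathcal D$. If $F\in\C$ and $F(0)=0$, then the spectrum of $F|_{K^*}$, represented in $[0,N-1]$, is contained in $\mathcal D$.
\end{lemma}

\begin{proof}
For $a\in\mathcal D$, expand $(x+v)^a=\sum_{a'}\binom a{a'}v^{a-a'}x^{a'}$. The functions $v^0,\dots,v^N$ on $K$ are linearly independent, so $a'\in\mathcal D$ whenever $p\nmid\binom a{a'}$. Lucas's theorem gives the first assertion.

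Now write $F=\sum_{a=1}^NF_ax^a$. Then $F_ax^a=-\sum_{u\in K^*}u^{-a}F(ux)$, so $F_a\ne0$ implies $a\in\mathcal D$. If $F_N\ne0$, then also $0\in\mathcal D$ by the first assertion.
\end{proof}

\begin{theorem}\label{thm-affine}
Let $\kappa\ge1$ be an integer. Every nonzero affine-invariant code $\C$ of length $p^m$ with $\dim\C\le m^\kappa$ satisfies
$$d(\C)>p^{m-16\kappa}(20\kappa)^{-512\kappa}.$$
\end{theorem}

\begin{proof}
Put $k=2\kappa$, $J=8k$ and $t=\lceil16\log_p(96k^2)\rceil$. Then $p^{Jt}\le p^{16\kappa}(20\kappa)^{512\kappa}$. So it suffices to show that $d(\C)\le p^{m-Jt}$ implies $|\mathcal D|>m^\kappa$.

Assume that $d(\C)\le p^{m-Jt}$. In particular, $Jt\le m$. Translate a word $F$ of minimum weight so that $F(0)=0$, and let $\Lambda$ be the spectrum of $F|_{K^*}$.

Divide the first $M=J\lfloor m/(Jt)\rfloor$ windows into runs of $J$ windows. Note that $M\ge8k$ and $M\ge m/(2t)$. Choose $k$ runs uniformly and independently, and then one window from each as in Theorem \ref{thm-main}. The $k$ windows are then independent and uniform among the $M$. For their union $R$,
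$$\E\,\Delta_R(\Lambda)\le\frac{kt}{16}+\frac{kt}8,\qquad
\E|R|\ge kt-\binom k2\frac tM\ge kt-\frac{kt}{16}.$$
Hence $\E\log_p|\pi_R(\Lambda)|\ge3kt/4$, and Jensen's inequality gives
\begin{equation}\label{eq-lower}
\E\,|\pi_R(\Lambda)|\ge p^{3\kappa t/2}.
\end{equation}

By Lemma \ref{lem-klp}, $|\pi_R(\Lambda)|$ is at most the number of $a\in\mathcal D$ whose nonzero digits all lie in $R$. We count these in two classes.

At most $2^kp^{\kappa t}$ of them have nonzero digits in fewer than $\kappa$ windows. If a fixed $a$ has nonzero digits in at least $\kappa$ windows, the probability that all of these windows are chosen is at most $(k/M)^\kappa$. Thus \eqref{eq-lower} yields
$$p^{3\kappa t/2}\le4^\kappa p^{\kappa t}+|\mathcal D|\,(k/M)^\kappa.$$
Since $p^{t/2}\ge8k\ge16$, the first term on the right is at most half of the left side. Also $p^{3t/2}>8kt$. Therefore
$$|\mathcal D|\ge\frac12\Big(\frac{p^{3t/2}M}{k}\Big)^\kappa>\frac12(4m)^\kappa>m^\kappa,$$
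as required.
\end{proof}

\begin{example}
For $2\le\kappa\le m$, the binary Reed--Muller code of order $\kappa$ is affine-invariant, has dimension at most $m^\kappa$, and has distance $2^{m-\kappa}$ \cite{MS77}. Theorem \ref{thm-affine} shows that no binary affine-invariant code of dimension at most $m^\kappa$ has distance below $2^{m-O(\kappa\log\kappa)}$.

The theorem is uniform in $\kappa$. For $\kappa=m^{o(1)}$ and $m\to\infty$, it improves the transitivity bound $p^m/m^{\kappa}$ to $p^m/m^{o(\kappa)}$ for fixed $p$.
\end{example}

\section{Conclusion}\label{sec-end}

This paper established the following results.
\begin{itemize}
\item The BCH bound was extended from one window of digits to several random windows, with an optimal main error term.
\item Cyclic codes whose nonzeros omit a block on a long arc were shown to have linear distance. For nonzeros coming from $h$ arbitrary long intervals, the relative distance was bounded by a fixed power of $1/(hm)$.
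\item For $\delta\le nq^{-\epsilon m}$, the dual of a BCH code with any offset was shown to have distance $\Omega(n/m)$, and this order was shown to be attained.
\item Affine-invariant codes of polylogarithmic dimension were shown to have linear distance.
\end{itemize}

The constants are large, so these results are asymptotic and do not improve code tables at practical lengths. We have not determined the best exponent in Theorem \ref{thm-intervals}, and we have not removed the factor $\log\kappa$ from the exponent in Theorem \ref{thm-affine}. The theorems also give nothing for BCH codes whose designed distance is proportional to the length.

\end{document}
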